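# Units, Levels, and Notches: The Interpersonal Comparisons That Social Choice Requires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrow's theorem can be avoided when utility units, or utility levels, are comparable across people. We prove a converse. We allow any group of admissible utility transformations that contains arbitrarily small increases for everyone. Such a group permits aggregation satisfying independence and the Pareto principle if and only if the individuals who matter are, after relabeling their scales, comparable in one of three ways: by units, by levels, or by *notches*. The third form appears to be new, and is related to Edgeworth's just noticeable differences. In every case the social ranking admits a common numeraire, up to the breaking of ties. Continuous, strongly Paretian aggregation is possible exactly under unit comparability. We assume no scale type, differentiability, or separability, and we apply the results to welfare judgments based on ordinal preferences alone.

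> *"If we exclude the possibility of interpersonal comparisons of utility, then the only methods of passing from individual tastes to social preferences which will be satisfactory … are either imposed or dictatorial."*
> — Arrow (1951), p. 59.

## 1 Introduction

Since Sen (1970), a standard response to Arrow's theorem has been to give the planner more information. One specifies a group of utility transformations that the planner must disregard, called an *informational basis*, and asks which rules respect it. Two answers dominate the literature. If units are comparable, utilitarianism is available. If levels are comparable, maximin is available. These results show that certain comparisons suffice, but the groups they consider come from a short, conventional list.

Caradonna and Raines (2026) supply a foundation for one entry on that list. They call utilities comparable when a single family of transfers, a *common numeraire*, raises each of them at the same rate. They then use such a numeraire to justify unit comparability and utilitarian aggregation. A prior question remains. Does a planner need a common unit, or could some other kind of information do as well?

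This paper determines which kinds of information permit aggregation. There are three, and one of them is missing from the conventional list.

**Example 1.** Two individuals have utility scales marked in notches of length one. The planner knows their utilities only up to transformations
$$(u_1,u_2)\mapsto\big(h(u_1)+k,\;h(u_2)-k\big),$$
where $k$ is an integer and $h$ is any increasing bijection with $h(t+1)=h(t)+1$. Since $k$ is arbitrary, she never knows who is better off. Since $h$ can distort the inside of a notch at will, neither utility is cardinal. Nevertheless, consider
$$W(u_1,u_2)=\max_{n\in\mathbb Z}\,\min\{u_1+n,\;u_2-n\}.$$
Each admissible transformation replaces $W$ by $h(W)$, so the ranking it defines is meaningful. That ranking is continuous, anonymous, and weakly Paretian. Like utilitarianism, it prefers $(0,5)$ to $(1.5,1.5)$. Like maximin, it prefers $(0.2,0.2)$ to $(0,0.9)$. ∎

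Our first main result shows that this example completes the list. We consider any group of increasing transformations that is *divisible*, meaning that it contains arbitrarily small increases of everyone's utility. This holds for every basis containing a common numeraire, and for the usual ordinal, interval, translation, and positive ratio-scale bases. Under Arrow's axioms, the individuals who affect the social ranking must then be comparable by units, by levels, or by notches. Each of these conditions is also sufficient.

Our second main result concerns the rules themselves. After relabeling, every admissible rule is described by a welfare index which rises by $t$ when each utility rises by $t$. The existence of a common unit is therefore a consequence of aggregation. If the rule is continuous and strongly Paretian, every admissible transformation must be affine, with a slope common to all individuals. Thus any divisible basis that supports such a rule also supports a utilitarian one.

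Finally, we turn to a single profile of ordinal preferences. Its symmetries define an informational basis, and our classification describes the comparisons implicit in any Paretian social ranking that respects them. For smooth preferences with distinct marginal rates of substitution, only unit comparability survives.

## 2 Related Literature

Our point of departure is Caradonna and Raines (2026). From them we take the idea that a utility unit is a flow of transformations, and that comparability should be understood up to a change of coordinates. They ask when a common unit exists and how to aggregate given one. We ask what the possibility of aggregation implies about measurement.

**Social Choice**: The invariance approach was developed by Sen (1970), Hammond (1976), d'Aspremont and Gevers (1977), Gevers (1979), and Roberts (1980a,b). Later work treats ratio scales (Tsui and Weymark 1997) and separate scales for subgroups (Khmelnitskaya and Weymark 2000). For surveys, see d'Aspremont and Gevers (2002) and Bossert and Weymark (2004). These papers fix a basis and characterize rules. This is also true of the joint characterization of utilitarianism and leximin by Deschamps and Gevers (1978).

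The closest precedent for our question is Yamamura (2017), who asks which interpersonal comparisons Arrovian aggregation requires. We know of no earlier classification for general divisible groups, and of no earlier appearance of the notch basis. Our Lemma 1 is a version of the weak welfarism theorem of Roberts (1980a), as corrected by Hammond (2023). The max–min form of ordinally invariant indices is also known (e.g. Marichal 2002).

**Just Noticeable Differences**: Edgeworth (1881) proposed counting minimal perceptible increments of well-being. The idea was pursued by Goodman and Markowitz (1952), Ng (1975), and Argenziano and Gilboa (2019), who use it to justify summation. Here no perception threshold is assumed. Notches emerge from the classification, and the resulting rules are not sums.

**Scale Types**: Narens (1981) and Alper (1987) classify single scales whose transformation groups are transitive and finitely unique. Luce and Cohen (1983) and Luce and Narens (1985) study related conjoint and concatenation structures. We treat several scales at once, and assume neither transitivity nor finite uniqueness. Finite uniqueness fails for two of our three bases.

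**Geometry & Group Actions**: Infinitesimal symmetries of smooth webs are studied by Cartan (1908) and Dufour (2017). Our groups need not be smooth or connected, so we use order-theoretic arguments and the theorems of Hölder and Solodov. Sorting a single action on the line by its centralizer is a familiar device (Deroin, Navas, and Rivas 2014), and Giblin and Markovic (2006) give a related classification on the circle. Our main work is to show how an arbitrary monotone aggregator ties several actions together.

## 3 Informational Bases

Society is $\mathcal S=\{1,\dots,S\}$, with $S\ge2$, and $\mathcal X$ is a set of at least three social states. A **profile** is any map $u:\mathcal X\to\mathbb R^S$. For vectors, $a\gg b$ means that $a_s>b_s$ for all $s$, and $\mathbf 1=(1,\dots,1)$.

### 3.1 Admissible Transformations

Let $\mathcal H$ be the group of increasing bijections of $\mathbb R$. An **informational basis** is a subgroup $G$ of $\mathcal H^S$, acting on utility vectors by $\gamma a=(\gamma_1(a_1),\dots,\gamma_S(a_S))$. An element $\pi\in G$ is an **improvement** if $\pi_s(t)>t$ for all $s$ and $t$. We impose one condition on $G$.

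- **(D) Divisibility**: Some sequence of improvements in $G$ converges pointwise to the identity.

Divisibility says that the planner cannot detect certain slight increases in everyone's utility. It is a qualitative counterpart of the weak continuity condition of Roberts (1980a). The improvements need not commute or lie on a flow, and $G$ may be countable.

A **rule** assigns to every profile $u$ a complete and transitive relation $\succeq_u$ on $\mathcal X$. It is **Arrovian** if it satisfies the following axioms.

- **(IIA) Independence**: The ranking of $x$ and $y$ depends only on $u(x)$ and $u(y)$.
- **(WP) Weak Pareto**: If $u(x)\gg u(y)$, then $x\succ_u y$.

The basis $G$ **supports** a rule if $\succeq_{\gamma\circ u}$ equals $\succeq_u$ for all $u$ and all $\gamma\in G$. Individual $s$ **matters** if the others cannot always prevail without her. That is, for some $u,x,y$, we have $u_r(x)>u_r(y)$ for all $r\ne s$, and yet $y\succeq_u x$.

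The numbers printed on an individual's scale are conventional. A **relabeling** by $v\in\mathcal H^S$ replaces each profile $u$ by $v\circ u$, and $G$ by $vGv^{-1}$. It preserves all the properties just defined. Scales whose range is another open interval can be relabeled in the same way. For example, logarithms turn positive ratio scales into translation scales.

### 3.2 Three Kinds of Comparability

Up to rescaling, the closed subgroups of the real line are $T=\mathbb R$, $T=\{0\}$, and $T=\mathbb Z$. Associate with them the groups
$$\mathcal H_{\mathbb R}=\{t\mapsto\alpha t+\beta:\alpha>0\},\qquad \mathcal H_{\{0\}}=\mathcal H,\qquad \mathcal H_{\mathbb Z}=\{h\in\mathcal H:h(t+1)=h(t)+1\}.$$
For a nonempty coalition $D$ and weights $\lambda\in\mathbb R^D_{++}$, define
$$G(T,\lambda)=\big\{(h+k_s)_{s\in D}\;:\;h\in\mathcal H_T,\ k\in T^D,\ \lambda\cdot k=0\big\}$$
and
$$W_{T,\lambda}(a)=\max\Big\{\min_{s\in D}(a_s+k_s)\;:\;k\in T^D,\ \lambda\cdot k=0\Big\}.$$
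The index $W_{T,\lambda}$ is the best level that can be guaranteed to everyone by balanced transfers, in amounts drawn from $T$.

| $T$ | Transformations in $G(T,\lambda)$ | Index $W_{T,\lambda}$ | Comparability |
|---|---|---|---|
| $\mathbb R$ | $\alpha t+\beta_s$ | weighted mean | **unit** |
| $\{0\}$ | a common increasing $h$ | minimum | **level** |
| $\mathbb Z$ | $h+k_s$, with integers $k_s$ | as in Example 1 | **notch** |

We say that $D$ is **unit**, **level**, or **notch comparable** under $G$ if, after some relabeling, the restriction of $G$ to $D$ lies in $G(T,\lambda)$ for the corresponding $T$ and some $\lambda$. A small group may satisfy more than one of these conditions.

## 4 The Necessity of Interpersonal Comparisons

### 4.1 A Characterization

**Theorem 1.** *Let $G$ be divisible and let $D$ be a nonempty coalition. Then $G$ supports an Arrovian rule under which precisely the members of $D$ matter if, and only if, $D$ is unit, level, or notch comparable.*

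The theorem requires no continuity, anonymity, or separability of the rule. It locates the exact boundary of Arrow's theorem among divisible bases.

**Corollary 1.** *A divisible basis supports a non-dictatorial Arrovian rule if, and only if, some coalition of at least two individuals is unit, level, or notch comparable.*

Some rules appear to avoid interpersonal comparisons. The Nash product, for instance, is invariant under independent rescalings of positive utilities. In logarithms, however, those rescalings preserve a common unit. Theorem 1 shows that, under divisibility, some such relabeling always exposes one of the three kinds of comparison.

### 4.2 Existence of a Common Unit

A function $W$ **describes** a rule if $W(u(x))>W(u(y))$ always implies $x\succ_u y$. It then determines the rule except where it ties. For example, the minimum describes leximin.

**Theorem 2.** *Suppose a divisible basis $G$ supports an Arrovian rule, and let $D$ be the set of individuals who matter. After a relabeling, the restriction of $G$ to $D$ lies in some $G(T,\lambda)$, and the rule is described by a continuous, nondecreasing $W:\mathbb R^D\to\mathbb R$ satisfying*
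$$W(a+t\mathbf 1)=W(a)+t\qquad\text{for all }a,t.\tag{1}$$
*Moreover:*

*(i) If $T=\{0\}$, then $W(a)=\max_{B\in\mathcal W}\min_{s\in B}a_s$ for a family $\mathcal W$ of nonempty coalitions.*

*(ii) If $T=\mathbb Z$, then $W(a)=\max_{k\in\mathcal K}\min_{s\in D}(a_s+k_s)$ for a set $\mathcal K\subset\mathbb Z^D$.*

In the terminology of Caradonna and Raines, equation (1) says that the flow $a\mapsto a+t\mathbf 1$ is a common utility unit for the members of $D$ and for the welfare index. No flow was assumed to exist.

The indices in (i) and (ii) respond, near a typical utility vector, to only one person. This singles out unit comparability. Call a rule **continuous** if it ranks states by a fixed continuous function of their utility vectors. Call it **strongly Paretian** if $u(x)\ge u(y)$ implies $x\succeq_u y$, strictly when $u(x)\ne u(y)$.

**Corollary 2.** *A divisible basis supports a continuous, strongly Paretian rule if, and only if, society is unit comparable.*

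Thus both parts of the usual assumption, cardinal measurement and a common unit, are necessary for such a rule.

A rule is **anonymous** if permuting the utilities in a profile leaves the ranking unchanged.

**Corollary 3.** *For a divisible basis $G$, the following are equivalent.*

*(i) $G$ supports an anonymous Arrovian rule.*

*(ii) $G$ supports an anonymous, strongly Paretian Arrovian rule.*

*(iii) After a relabeling that is the same for every individual, $G\subseteq G(T,\mathbf 1)$ for $T=\mathbb R$, $\{0\}$, or $\mathbb Z$.*

The idea behind Theorems 1 and 2 is to treat social welfare as one more scale on which $G$ acts. For each individual who matters, we prove a dichotomy. Either some increasing map from her scale to the welfare scale commutes with all small improvements, or every interval of her utility can move welfare across every level. In the second case, her intervals serve as measuring rods for welfare, which forces both scales to be affine. The increasing self-maps of the welfare scale that commute with all small improvements form the group $T$.

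## 5 Applications & Illustrations

### 5.1 Welfare Judgments from Ordinal Preferences

Fix preferences $(\succsim_1,\dots,\succsim_S)$ on $\mathcal X$, each with a representation $u_s$ whose range is $\mathbb R$. Any representation with an open interval as its range can be relabeled in this way.

A **symmetry** is a bijection $\sigma$ of $\mathcal X$ such that $x\succsim_s y\iff\sigma x\succsim_s\sigma y$ for all $s,x,y$. Each symmetry satisfies $u\circ\sigma=\gamma\circ u$ for a unique $\gamma\in\mathcal H^S$. These $\gamma$ form the **revealed basis** of the profile.

A **complete common numeraire** is a one-parameter group $(\varphi_t)_{t\in\mathbb R}$ of symmetries along which every $u_s$ is continuous and strictly increasing. This includes every common numeraire of Caradonna and Raines whose transfers are always feasible. If one exists, the revealed basis is divisible.

A complete, transitive social preference on $\mathcal X$ is **neutral** if every symmetry preserves it. Any procedure that uses only the ordinal profile, and ignores the names of the states, produces a neutral preference. A coalition is **decisive** if its unanimous strict preference implies strict social preference. Every weakly Paretian social preference has a minimal decisive coalition.

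**Theorem 3.** *Suppose the revealed basis is divisible.*

*(i) Every minimal decisive coalition $D$ of a neutral social preference is unit, level, or notch comparable under the revealed basis. Conversely, every coalition comparable in one of these ways is decisive for some neutral social preference.*

*(ii) Suppose also that $\mathcal X$ is a connected open subset of Euclidean space, and that the individual preferences and the neutral social preference have $C^1$ representations without critical points. Let $D$ be a minimal decisive coalition with at least two members, no two of whom have parallel gradients at any state. Then $D$ is unit comparable, in representations $(v_s)_{s\in D}$. For every complete common numeraire $\varphi$, there are constants $c_s>0$ such that*
$$v_s(\varphi_t x)=v_s(x)+c_st\qquad\text{for all }s\in D.$$

In case (ii), the utilities denominated in $\varphi$ are $v_s/c_s$, up to additive constants. The cardinal scales therefore do not depend on which complete numeraire is chosen. That choice affects only the weights in the utilitarian sum $\sum_{s\in D}v_s/c_s$, and each such sum is neutral.

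### 5.2 Aggregation Without Pairwise Comparisons

Unit and level comparability pass from a society to each of its pairs. Notch comparability does not.

**Proposition 1.** *Under the basis $G(\mathbb Z,\mathbf 1)$ on $\mathcal S$, every Arrovian rule either has a dictator or makes every individual matter.*

When $S\ge3$, this basis supports an anonymous rule, although no two individuals are comparable in any of the three senses. Hence the notch case cannot be omitted from Theorem 1, and Corollary 1 cannot be reduced to a test on pairs.

### 5.3 Absolute Thresholds

Divisibility cannot be dropped, as the zero-line of List (2001) shows.

**Example 2.** Let $G=\{\gamma:\gamma_s(0)=0\text{ for all }s\}$. Rank states by the number of individuals with positive utility, and break ties by $u_1$. This rule is Arrovian, $G$ supports it, and everyone matters.

The group $G$ contains an element for which $\gamma_2$ is the identity, while $\gamma_1$ has a fixed point but is not the identity. Relabeling preserves these properties. In $G(T,\lambda)$, however, if $\gamma_2$ is the identity then $\gamma_1$ is a translation. Thus society is not comparable in any of the three senses. ∎

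## 6 Conclusion

Under divisibility, the ways of escaping Arrow's theorem by restricting the admissible utility transformations are unit, level, and notch comparability. Each leads to a common unit for the welfare index. Only unit comparability allows a ranking that is continuous and responds to every individual's gain.

Two settings lie outside these results. One consists of bases that are not divisible, such as those with an absolute zero. The other consists of numeraires whose transfers are only partially defined, which do not give groups of symmetries. We do not classify either.

# Appendix

## A Preliminaries

On $\mathcal H$, pointwise convergence coincides with locally uniform convergence, and makes $\mathcal H$ a metrizable topological group. Juxtaposition denotes composition, and superscripts denote iterates. A statement holds **for small improvements** if it holds for every improvement in some neighborhood of the identity.

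If $p\in\mathcal H$ and $p(t)>t$ for all $t$, then every orbit $\{p^k(t):k\in\mathbb Z\}$ is unbounded in both directions and meets every set $(c,p(c)]$. Under (D), this gives a fact we use repeatedly.

- **(M)** On any one scale, a nonempty set that is invariant under small improvements and their inverses is dense.

We use two classical theorems; see Kovačević (1999), Farb and Franks (2003), and Navas (2011, §2.2.4).

**Theorem (Hölder).** *Suppose no non-identity element of a subgroup of $\mathcal H$ has a fixed point. Then the subgroup, ordered pointwise, is isomorphic as an ordered group to a subgroup of $(\mathbb R,+)$. In particular, it is abelian.*

**Theorem (Solodov).** *Suppose every non-identity element of a subgroup of $\mathcal H$ has at most one fixed point, and every orbit is dense. Then the subgroup is conjugate in $\mathcal H$ to a group of affine maps.*

The second theorem is usually stated with a semiconjugacy, which is a conjugacy when all orbits are dense.

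## B A Welfarism Lemma

**Lemma 1.** *Let a divisible basis $G$ support an Arrovian rule. Then the rule is described by a continuous, nondecreasing $W:\mathbb R^S\to\mathbb R$ such that:*

*(i) $W(t\mathbf 1)=t$, and $a\gg b$ implies $W(a)>W(b)$.*

*(ii) For each $\gamma\in G$, there is $\gamma_0\in\mathcal H$ with $W\circ\gamma=\gamma_0\circ W$.*

*(iii) $W$ depends on coordinate $s$ if and only if $s$ matters.*

*If the rule is anonymous, $W$ is symmetric. If the rule is continuous, $W$ represents it.*

*Proof.* For distinct states $x,y$, write $aR_{xy}b$ if $x\succeq_u y$ whenever $u(x)=a$ and $u(y)=b$. Write $aP_{xy}b$ for the strict version. By (IIA), one such profile suffices to determine either relation.

Suppose $aR_{xy}b$ and $z\notin\{x,y\}$. By (WP) and transitivity, $a'\gg a$ implies $a'P_{zy}b$, and $b'\ll b$ implies $aP_{xz}b'$. Since $|\mathcal X|\ge3$, any ordered pair of distinct states can be turned into any such pair by finitely many of these replacements, with each position replaced at least once. Choosing intermediate vectors along the way gives:
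$$aR_{xy}b\text{ for some pair},\ \ a'\gg a,\ \ b'\ll b\quad\Longrightarrow\quad a'P_{x'y'}b'\text{ for every pair}.\tag{2}$$

Define $a\rhd b$ if $a^\circ R_{xy}b^\circ$ for some $a^\circ\ll a$, some $b^\circ\gg b$, and some pair of states. By (2), $a\rhd b$ implies $aP_{xy}b$ for every pair. Hence $\rhd$ is asymmetric. From its definition, it is open and $G$-invariant, contains $\gg$, and is preserved by raising $a$ or lowering $b$.

It is also transitive. If $a\rhd b\rhd c$, openness gives $a^\circ\rhd b\rhd c^\circ$ with $a^\circ\ll a$ and $c^\circ\gg c$. A profile taking these three values at three states shows that $a\rhd c$.

Now suppose $a\rhd b$ fails, and let $\pi$ be an improvement. Then $(\pi^{-1}a)R_{xy}(\pi b)$ fails, so $(\pi b)R_{yx}(\pi^{-1}a)$, and $\pi^2b\rhd\pi^{-2}a$. If $b\rhd c$ also fails, then likewise $\pi^2c\rhd\pi^{-2}b$. By invariance,
$$\pi^4c\rhd b\rhd\pi^{-4}a.$$
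If $a\rhd c$ held, openness and (D) would give $\pi^{-4}a\rhd\pi^4c$ for some improvement $\pi$, a contradiction. So $\rhd$ is negatively transitive, and is the strict part of a complete, transitive relation.

For each $a$, the sets $\{t:t\mathbf 1\rhd a\}$ and $\{t:a\rhd t\mathbf 1\}$ are open, disjoint, and nonempty. Some $t$ lies in neither, and it is unique; call it $W(a)$. Then $a\rhd b$ if and only if $W(a)>W(b)$. Thus $W$ is continuous and nondecreasing, describes the rule, and satisfies (i). Invariance of $\rhd$ gives (ii), with $\gamma_0(t)=W(\gamma(t\mathbf 1))$.

If $W$ does not depend on coordinate $s$, then (i) shows that $s$ does not matter. Otherwise, take $a,b$ that agree outside $s$, with $W(a)>W(b)$. Raising the other coordinates of $b$ slightly preserves the inequality, so $s$ matters.

Finally, anonymity makes $\rhd$ invariant under permutations, so $W$ is symmetric. If a continuous $V$ represents the rule, then $a\rhd b$ exactly when $V(a)>V(b)$, so $W$ represents it too. ∎

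## C Proof of Theorems 1 and 2

We first prove sufficiency in Theorem 1. The balanced vectors $k\in T^D$ with $\min_s(a_s+k_s)\ge\min_s a_s$ form a nonempty compact set, so the maximum defining $W_{T,\lambda}$ exists. This index is nondecreasing and satisfies (1), so ranking by it is Arrovian. The transformation $(h+k_s)_s\in G(T,\lambda)$ replaces its value $w$ by $h(w)$. It is bounded above by the weighted mean, so it tends to $-\infty$ with any one coordinate in $D$. Hence precisely the members of $D$ matter.

It remains to prove Theorem 2, which contains necessity in Theorem 1. Take $W$ from Lemma 1, regarded as a function on $\mathbb R^D$. It depends on every coordinate. Replace $G$ by the group of **all** $\gamma\in\mathcal H^D$ for which $W\circ\gamma=\gamma_0\circ W$ for some $\gamma_0\in\mathcal H$. This group contains the restriction of the original basis. It is therefore divisible, and it suffices to prove the theorem for it.

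The map $\gamma\mapsto\gamma_0$ is a continuous homomorphism, and $\pi_0(t)>t$ for every improvement $\pi$. We call the elements of $D\cup\{0\}$ **scales**, and write $G_s=\{\gamma_s:\gamma\in G\}$. Fact (M) holds on every scale. Relabeling scale $0$ means composing $W$ with an element of $\mathcal H$.

### C.1 Links

A **link** from scale $r$ to scale $s$ is a nondecreasing map $\phi:\mathbb R\to\mathbb R$ such that $\phi\pi_r=\pi_s\phi$ for small improvements $\pi$.

**Lemma 2.** *(i) Every link belongs to $\mathcal H$. Inverses and composites of links are links. If $\phi$ is a link from $r$ to $s$, so is $\gamma_s\phi\gamma_r^{-1}$ for every $\gamma\in G$.*

*(ii) After relabeling scale $0$, the links from $0$ to $0$ are exactly the translations by elements of $T$, where $T=\{0\}$, $\mathbb Z$, or $\mathbb R$. Moreover, $G_0\subseteq\mathcal H_T$.*

*Proof.* (i) We have $\phi(\pi_rt)>\phi(t)$ for points $\pi_rt$ arbitrarily close to $t$, so $\phi$ is strictly increasing. Its range is dense by (M), so it is continuous and onto. The claims about inverses and composites are immediate. The last claim holds because conjugation by $\gamma$ is continuous and preserves improvements.

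(ii) Let $\mathcal L$ be the group of links from $0$ to $0$. By (i), it is normalized by $G_0$. By (M), an element of $\mathcal L$ with a fixed point is the identity. Hölder's theorem gives an embedding of ordered groups $\tau:\mathcal L\to\mathbb R$.

If $\mathcal L$ is trivial, take $T=\{0\}$. If it is infinite cyclic, relabel so that its positive generator is $t\mapsto t+1$. Conjugation by $G_0$ preserves order, so it fixes this generator. Thus $G_0\subseteq\mathcal H_{\mathbb Z}$.

Otherwise $\tau(\mathcal L)$ is dense. Define
$$\psi(t)=\sup\{\tau(z):z\in\mathcal L,\ z(0)\le t\}.$$
This function is finite and nondecreasing, with $\psi(0)=0$ and $\psi(zt)=\psi(t)+\tau(z)$. Its range is dense, so it is continuous and onto.

Let $h\in G_0$. Conjugation by $h$ induces an order-preserving automorphism of $\tau(\mathcal L)$, which must be multiplication by some $\alpha>0$. Hence
$$\psi(ht)=\alpha\psi(t)+\psi(h(0))$$
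for $t$ in the $\mathcal L$-orbit of $0$. Monotonicity and the density of $\tau(\mathcal L)$ extend this identity to all $t$.

The points at which $\psi$ is not locally constant therefore form a nonempty, closed, $G_0$-invariant set. By (M), this set is $\mathbb R$, so $\psi\in\mathcal H$. After relabeling by $\psi$, the group $G_0$ is affine and $\mathcal L$ consists of translations. Improvements have no fixed points, so they now act on scale $0$ by translations. Every translation is then a link, and $T=\mathbb R$. ∎

The next lemma produces links from invariant sets.

**Lemma 3.** *Let $G$ act on $\mathbb R^2$ by $(\gamma_r,\gamma_s)$, where possibly $r=s$. Let $C\subset\mathbb R^2$ be closed and invariant, with $c\in C$ and $e\notin C$. Then there is a link from $r$ to $s$ such that $e$ lies strictly on one side of its graph, and $c$ does not lie strictly on that side.*

*Proof.* Let $V$ be the component of $\mathbb R^2\setminus C$ containing $e$. It is open and path-connected. Small improvements map $e$ into $V$, and hence map $V$ onto itself.

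We claim that $V$ cannot contain both a point strictly northwest of $c$ and a point strictly southeast of $c$. Suppose it does, and join the two by a path $P$ in $V$. For an improvement $\pi$, connect consecutive points of the orbit $\{\pi^kc\}\subset C$ by line segments. The result is the graph of an increasing bijection through $c$, so it meets $P$ at some point $y$. For some $k$ we have $\pi^kc\le y\le\pi^{k+1}c$, and thus
$$\pi^{-1}y\le\pi^kc\le y.$$
As $\pi$ tends to the identity, $\pi^{-1}y-y\to0$ uniformly on $P$. So the compact set $P$ has distance zero from the closed set $C$, a contradiction.

If $V$ has no point strictly northwest of $c$, put
$$\phi(t)=\sup\{w:(t',w)\in V\text{ for some }t'<t\}\in[-\infty,\infty].$$
This map is nondecreasing and satisfies $\phi\pi_r=\pi_s\phi$ for small improvements. Also $\phi(c_1)\le c_2$ and $\phi(e_1)>e_2$. Each of the sets $\phi^{-1}(\pm\infty)$ is therefore empty or a proper half-line. No proper half-line is invariant under an improvement and its inverse. Hence $\phi$ is finite, and is the required link.

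If instead $V$ has no point strictly southeast of $c$, argue in the same way with $\phi(t)=\inf\{w:(t',w)\in V\text{ for some }t'>t\}$. ∎

### C.2 Pivotal Intervals

Fix $j\in D$. A **section** is a function $f(t)=W(t,a_{-j})$, obtained by fixing the other coordinates. Sections are continuous and nondecreasing. If $f$ is a section, so is $\gamma_0f\gamma_j^{-1}$ for every $\gamma\in G$. For every improvement $\pi$,
$$f(\pi_jt)\le W(\pi_jt,\pi_{-j}a_{-j})=\pi_0f(t).\tag{3}$$

In this subsection and the next, intervals are compact and nondegenerate. For an interval $[c,d]$ on scale $s$, let
$$N_\pi([c,d])=\min\{k\ge0:\pi_s^kc\ge d\}$$
be the number of steps of $\pi$ needed to cross it. This number tends to infinity as $\pi$ tends to the identity. If an interval is covered by finitely many others, its step count is at most the sum of theirs. By (3), whenever a section $f$ is nonconstant on an interval $A$,
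$$N_\pi(f(A))\le N_\pi(A).\tag{4}$$

An interval $A=[c,d]$ on scale $j$ is **pivotal at** $w$ if $f(c)<w<f(d)$ for some section $f$. Otherwise it is **idle at** $w$. Three properties are immediate:

- A subinterval of an interval idle at $w$ is idle at $w$.
- The levels at which a given interval is idle form a closed set.
- $A$ is idle at $w$ if and only if $\gamma_jA$ is idle at $\gamma_0w$.

**Lemma 4.** *If there is no link from $j$ to $0$, every interval is pivotal at every level.*

*Proof.* **Step 1: No interval is idle throughout an interval of levels.** Let $C$ be the set of points of $\mathbb R^2$ such that every neighborhood contains a segment $A\times\{w\}$ with $A$ pivotal at $w$. This set is closed and invariant under $(\gamma_j,\gamma_0)$. Since $j$ matters, some section $f$ fails to be locally constant at some $t$, and then $(t,f(t))\in C$. By Lemma 3, $C=\mathbb R^2$. But if $A$ were idle throughout $K$, the interior of $A\times K$ would miss $C$.

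**Step 2: Comparing step counts.** Let $\mathcal B(w)$ be the family of intervals contained in the interior of some interval idle at $w$. We claim that if $A\in\mathcal B(w)$ and $A'$ is pivotal at $w$, then $N_\pi(A)<N_\pi(A')$ for small improvements.

Write $A=[c,d]\subset(c',d')$, where $[c',d']$ is idle at $w$. Choose a section $f$ and an interval $K=[w,w']\subset f(A')$. Suppose $N_\pi(A')\le N_\pi(A)$ along a sequence of improvements tending to the identity. For such a $\pi$, and any $k\ge0$ with $\pi_0^kw<w'$, inequality (4) gives
$$k<N_\pi(K)\le N_\pi(A')\le N_\pi(A).$$
Thus $\pi_j^kc'<\pi_j^kc<d$, and so $[d,d']\subset\pi_j^k[c',d']$. It follows that $[d,d']$ is idle at $\pi_0^kw$. As $\pi$ and $k$ vary, these levels are dense in $K$. Hence $[d,d']$ is idle throughout $K$, contrary to Step 1.

**Step 3: The families $\mathcal B(w)$ are nested.** Suppose that $A\in\mathcal B(w)\setminus\mathcal B(w')$ and $A'\in\mathcal B(w')\setminus\mathcal B(w)$. Enlarge each slightly at both ends. We obtain $\tilde A\in\mathcal B(w)$ that is pivotal at $w'$, and $\tilde A'\in\mathcal B(w')$ that is pivotal at $w$. For small improvements, Step 2 gives $N_\pi(\tilde A)<N_\pi(\tilde A')<N_\pi(\tilde A)$, which is impossible.

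**Step 4: The families $\mathcal B(w)$ are empty.** Suppose $A\in\mathcal B(w)$, and let $\pi$ be an improvement. By Step 3, $\mathcal B(\pi_0w)=\pi_j\mathcal B(w)$ either contains or is contained in $\mathcal B(w)$. In the first case, iteration gives $A\in\mathcal B(\pi_0^kw)$ for all $k\ge0$. In the second, it gives the same for all $k\le0$.

One of these cases occurs along a sequence of improvements tending to the identity. So $A$ is idle on a dense subset of a half-line, and therefore on all of it. This contradicts Step 1. Every $\mathcal B(w)$ is thus empty, and no interval is idle at any level. ∎

### C.3 Affine Scales

Say that $g\in\mathcal H$ **dips** if there are $t_1<t_2<t_3$ with
$$g(t_1)>t_1,\qquad g(t_2)<t_2,\qquad g(t_3)>t_3.\tag{5}$$

**Lemma 5.** *If no element of $G_s$ dips, then $G_s$ consists of affine maps after relabeling scale $s$.*

*Proof.* Composing with a small improvement shows that (5) remains impossible in $G_s$ when its first and third inequalities are made weak. Applying this to $g$ and $g^{-1}$, we see that the fixed-point set of each $g\in G_s$ is convex.

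Suppose a non-identity $g$ has more than one fixed point. Its fixed-point set has a finite endpoint $b$. We treat a right endpoint; the other case follows by reversing the line and using inverses of improvements. Replacing $g$ by its inverse if necessary, assume $g(t)>t$ for all $t>b$.

Let $p=\pi_s$, for an improvement so small that $g$ fixes $p^{-1}b$. Then $\tilde g=pgp^{-1}$ fixes both $b$ and $pb$, and its iterates send any $t_3>pb$ to $+\infty$. For large $k$, the map $g^{-1}\tilde g^k$ fixes $b$, lowers $pb$, and raises $t_3$. This was just excluded.

So each non-identity element has at most one fixed point. Orbits are dense by (M), and Solodov's theorem applies. ∎

**Lemma 6.** *If there is no link from $j$ to $0$, then $G_j$ consists of affine maps after relabeling scale $j$, and $T=\mathbb R$.*

*Proof.* Let $A$ and $K$ be intervals on scales $j$ and $0$. By Lemma 4 and compactness, there are sections $f_1,\dots,f_n$ with $K\subset\bigcup_if_i(A)$. For any $\gamma\in G$, the images of $\gamma_jA$ under the sections $\gamma_0f_i\gamma_j^{-1}$ cover $\gamma_0K$. By (4),
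$$N_\pi(\gamma_0K)\le n\,N_\pi(\gamma_jA)\tag{6}$$
for every $\gamma\in G$ and every improvement $\pi$. Here $n$ depends only on $A$ and $K$.

**Step 1: If $\gamma_j$ dips, then $\gamma_0$ has no fixed point.** Write $g=\gamma_j$ and $h=\gamma_0$, and take $t_1,t_2,t_3$ as in (5). As $k\to\infty$, the sequence $g^kt_1$ increases and stays below $t_2$, while $g^{-k}t_3$ decreases and stays above $t_2$. So each of the sequences of intervals $g^k[t_1,gt_1]$ and $g^{-k}[t_3,gt_3]$ converges to a point. For any fixed improvement, their step counts are eventually one.

By (6), for each interval $K$ there is an $n$ such that, for every improvement $\pi$,
$$N_\pi(h^kK)\le n\quad\text{whenever }|k|\text{ is sufficiently large}.\tag{7}$$
If $h$ fixed some $w$, then $K=[w,w+1]$ would lie in $h^kK$ for all $k>0$ or for all $k<0$. Then $N_\pi(K)\le n$ for every improvement, which is impossible.

**Step 2: No element of $G_j$ dips.** Suppose $g=\gamma_j$ dips. By Step 1, $h=\gamma_0$ has no fixed point. Let $K$ be the interval with endpoints $0$ and $h(0)$, and take $n$ from (7).

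Suppose first that $h(0)>0$. Choose $\pi$ so small that $\pi_j^{-n}g$ still dips and $\pi_0^{-n}h(0)>0$. For $w=h^k(0)$ with $k$ large, (7) gives $\pi_0^{-n}h(w)\le w$. Hence $\pi_0^{-n}h$ has a fixed point. This contradicts Step 1, applied to $\pi^{-n}\gamma$. If $h(0)<0$, the same argument applies to $\pi^n\gamma$, with the inequalities reversed.

By Lemma 5, we may now relabel so that $G_j$ is affine.

**Step 3: $T=\mathbb R$.** Let $G'$ be the subgroup of those $\gamma$ for which $\gamma_j$ is a translation. It contains every improvement. We claim that for $\gamma\in G'$, the map $h=\gamma_0$ is the identity or has no fixed point.

If not, then after inverting $\gamma$ if necessary, there are a fixed point $w_0$ of $h$ and a point $w\ne w_0$ with $h^{-k}w\to w_0$. Let $K$ be the interval with endpoints $w_0$ and $w$. Let $\pi$ be any improvement, say with $\pi_j(t)=t+\varepsilon$. By Lemma 4, $A=[0,\varepsilon]$ is pivotal at $w_0$, through some section $f$. For large $k$ we have $h^{-k}K\subset f(A)$, so
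$$K\subset(h^kf\gamma_j^{-k})(\gamma_j^kA).$$
The interval $\gamma_j^kA$ has length $\varepsilon$, so (4) gives $N_\pi(K)\le1$. This cannot hold for every improvement, and the claim follows.

By Hölder's theorem, $\{\gamma_0:\gamma\in G'\}$ is abelian. Hence $\pi_0$ is a link from $0$ to $0$ for every improvement $\pi$. The group of such links is not discrete, so $T=\mathbb R$. ∎

### C.4 Completion of the Proof

Relabel scale $0$ as in Lemma 2. Whenever $j$ has a link to $0$, relabel scale $j$ by that link. The identity is then a link between $j$ and $0$, so $\pi_j=\pi_0$ for small improvements. By Lemma 2(i), $\gamma_j\gamma_0^{-1}$ is a link from $0$ to $0$ for every $\gamma\in G$. Thus
$$\gamma_j=\gamma_0+k_j(\gamma),\qquad k_j(\gamma)\in T.\tag{8}$$
If $T\ne\mathbb R$, Lemma 6 shows that this applies to every $j\in D$.

**Case 1: $T=\mathbb R$.** By (8) and Lemma 6, we may relabel so that $G$ acts affinely on every scale. Improvements then act by translations. Consider the closed additive group
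$$\Lambda=\{(b,b_0)\in\mathbb R^D\times\mathbb R:W(a+b)=W(a)+b_0\text{ for all }a\}.$$
By (D), it contains strictly positive vectors arbitrarily close to zero. A closed subgroup of Euclidean space agrees near zero with a linear subspace that it contains. So $\Lambda$ contains the line through a strictly positive vector. Rescaling each scale makes this vector $(\mathbf 1,1)$, which gives (1).

Let $\gamma\in G$ have slopes $(\alpha_s)_{s\in D}$ and $\alpha_0$. Conjugation by $\gamma$ shows that $\Lambda$ is preserved by $(b,b_0)\mapsto((\alpha_sb_s)_s,\alpha_0b_0)$. Let $M$ be the diagonal matrix with entries $\alpha_s-\alpha_0$. By subtraction, whenever $\Lambda$ contains the line through $(b,b_0)$, it contains the line through $(Mb,0)$. Applying this twice to $(\mathbf 1,1)$ gives
$$W(a+tM^2\mathbf 1)=W(a)\qquad\text{for all }a,t.$$
The vector $M^2\mathbf 1$ is nonnegative. Since $W$ is nondecreasing, it cannot depend on any coordinate in which this vector is positive. Hence $M=0$. All slopes agree, so $G\subseteq G(\mathbb R,\mathbf 1)$.

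**Case 2: $T=\mathbb Z$.** For $k\in\mathbb Z^D$ and small improvements $\pi$,
$$W(\pi_0(t)\mathbf 1+k)=W(\pi(t\mathbf 1+k))=\pi_0W(t\mathbf 1+k).$$
So $t\mapsto W(t\mathbf 1+k)$ is a link from $0$ to $0$. It therefore equals $t+\omega(k)$ for an integer $\omega(k)$.

Given $a$ and $t$, let $k=\lfloor a-t\mathbf 1\rfloor$, taken coordinatewise. Then $t\mathbf 1+k\le a\ll(t+1)\mathbf 1+k$, so
$$t+\omega(k)\le W(a)<t+\omega(k)+1.$$
Thus $W(a)\ge t$ if and only if $\omega(\lfloor a-t\mathbf 1\rfloor)\ge0$. Put $\mathcal K=\{k:\omega(-k)\ge0\}$. By monotonicity, $W(a)\ge t$ if and only if $a+k\ge t\mathbf 1$ for some $k\in\mathcal K$. This is the formula in Theorem 2(ii), and it implies (1).

The formula also shows that applying any $h\in\mathcal H_{\mathbb Z}$ to every coordinate replaces $W$ by $h\circ W$. By (8),
$$\gamma_0W(a)=W(\gamma a)=\gamma_0W(a+k(\gamma)).$$
So $k(\gamma)$ belongs to the group $P=\{k\in\mathbb Z^D:W(a+k)=W(a)\text{ for all }a\}$.

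As $W$ is nondecreasing and depends on every coordinate, $P$ contains no nonzero nonnegative vector. Neither does its real span. Indeed, that span is a rational subspace, so it would otherwise contain a rational such vector, a positive multiple of which would lie in $P$. By Stiemke's theorem of the alternative, some $\lambda\gg0$ is orthogonal to $P$. Hence $G\subseteq G(\mathbb Z,\lambda)$.

**Case 3: $T=\{0\}$.** By (8), $G\subseteq G(\{0\},\mathbf 1)$. The map $t\mapsto W(t\mathbf 1)$ is a link from $0$ to $0$, so it is the identity.

Fix $B\subseteq D$. For $t\le w$, let $m(t,w)$ be the value of $W$ when members of $B$ receive $w$ and the others receive $t$. Then $t\le m(t,w)\le w$, and $m(ht,hw)=h\,m(t,w)$ for all $h\in G_0$. The sets
$$C_-=\{(t,w):t\le w,\ m(t,w)=t\},\qquad C_+=\{(t,w):t\le w,\ m(t,w)=w\}$$
are closed and invariant. The only link from $0$ to $0$ is the identity, so by Lemma 3 each of them contains either all or none of the half-plane $\{t<w\}$.

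Suppose both miss this half-plane. Then strictly between any two fixed points $t<w$ of an element of $G_0$ lies a third, namely $m(t,w)$. Fixed-point sets are closed, so they are convex, and no element of $G_0$ dips. By Lemma 5, $G_0$ is affine in some labeling. In that labeling every translation is a link, a contradiction.

So either $m(t,w)=w$ for all $t<w$, in which case we call $B$ winning, or $m(t,w)=t$ for all $t<w$. Let $\mathcal W$ be the family of winning coalitions. It contains $D$ but not the empty set. By monotonicity, $W(a)\ge t$ if all members of some winning coalition receive at least $t$. Likewise, $W(a)<t$ if $\{s:a_s\ge t\}$ is not winning. This is the formula in Theorem 2(i), and it implies (1). ∎

## D Proof of Theorem 3

(i) If $D$ is comparable in representations $v$, then $W_{T,\lambda}\circ v$ represents a neutral preference for which $D$ is decisive.

Conversely, let $\succeq$ be neutral, with minimal decisive coalition $D$. A single individual is always level comparable, so assume $|D|\ge2$. Discard the coordinates outside $D$. For $a\in\mathbb R^D$, put
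$$L(a)=\{y\in\mathcal X:x\succeq y\text{ for some }x\text{ with }u(x)\ll a\}.$$
These are lower sets of $\succeq$, so they are nested. Order utility vectors by inclusion of these sets. If a symmetry $\sigma$ induces $\gamma$, then $L(\gamma a)=\sigma L(a)$. The ordering is therefore invariant under the revealed basis.

We check that it is weakly Paretian. Let $a\gg b$, so that $L(a)\supseteq L(b)$, and suppose the two sets are equal. Choose an improvement $\pi$ with $\pi b\ll a$. Then $L(\pi b)=L(b)$, and invariance gives $L(\pi^kb)=L(b)$ for all $k\in\mathbb Z$. Fix any state $x$. For large $k$,
$$\pi^{-k}b\ll u(x)\ll\pi^kb.$$
The second inequality gives $x\in L(\pi^kb)$. Since $D$ is decisive, the first gives $x\notin L(\pi^{-k}b)$. This is a contradiction.

The ordering thus defines an Arrovian rule for the society $D$. Let $W$ be its index from Lemma 1. We claim that
$$W(u(x))>W(u(y))\quad\Longrightarrow\quad x\succ y.\tag{9}$$
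Choose $b\gg u(y)$ with $W(u(x))>W(b)$, so that $L(u(x))\supsetneq L(b)$. Every element of $L(u(x))$ is socially worse than $x$. If $y\succeq x$, all such elements would lie in $L(b)$, a contradiction. This proves (9).

If $W$ did not depend on some $s\in D$, then (9) would make $D\setminus\{s\}$ decisive. So every member of $D$ matters, and Theorem 1 applies.

(ii) Relabel as in the proof of Theorem 2, obtaining continuous representations $v_s$, and let $V=W\circ v$. Suppose $T\ne\mathbb R$. By the formulas in Theorem 2, the closed sets
$$X_{s,k}=\{x:V(x)=v_s(x)+k\},\qquad s\in D,\ k\in\mathbb Z,$$
cover $\mathcal X$. By Baire's theorem, their interiors have dense union.

Let $Y_s$ be the closed set on which the gradients of the $C^1$ representations of $\succeq$ and $\succsim_s$ are parallel. On the interior of $X_{s,k}$, (9) shows that every direction of strict first-order increase for $s$ is a direction of weak first-order increase for society. So this interior lies in $Y_s$.

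The finitely many closed sets $Y_s$ therefore cover $\mathcal X$, and by hypothesis they are disjoint. Since $\mathcal X$ is connected, only one, say $Y_s$, is nonempty. Then $V-v_s$ is continuous and integer-valued on a dense set, so it is constant. By (9), $\{s\}$ is decisive, contrary to the minimality of $D$. Hence $T=\mathbb R$.

Finally, let $\varphi$ be a complete common numeraire. For $t>0$, the symmetry $\varphi_t$ acts on $v_s$ by an affine map without fixed points, hence by a translation. The amount of this translation is additive in $t$ and positive for $t>0$. It therefore equals $c_st$ for some $c_s>0$. ∎

## E Corollary and Proposition Proofs

### E.1 Proof of Corollary 1

By Lemma 1, someone always matters. If only $s$ matters, then $W(a)=a_s$, and $s$ is a dictator. If $s$ is a dictator, nobody else matters. The claim now follows from Theorem 1. ∎

### E.2 Proof of Corollary 2

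Under unit comparability, the sum of the relabeled utilities gives the required rule.

Conversely, take a continuous, strongly Paretian rule. It is Arrovian, and the index of Lemma 1 represents it. That index is therefore strictly increasing in every coordinate, and remains so after the relabelings in Appendix C.

Suppose $T\ne\mathbb R$. By Theorem 2, $W(a)$ is always congruent modulo one to some coordinate of $a$. Near a vector whose coordinates are distinct modulo one, continuity then forces $W(a)=a_s+k$ for a fixed $s$ and $k$. Since $S\ge2$, this contradicts strict monotonicity. So $T=\mathbb R$. ∎

### E.3 Proof of Corollary 3

Clearly (ii) implies (i).

Assume (i). Then $W$ is symmetric, so $D=\mathcal S$. The enlarged group of Appendix C is closed under permuting individual components, and such a permutation leaves $\gamma_0$ unchanged. Hence the groups $G_1,\dots,G_S$ coincide, and a link from one individual's scale to $0$ is a link from every individual's scale to $0$.

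The individual relabelings in (8) and Lemma 6 can therefore be chosen equal. The further linear rescalings in Case 1 do not affect slopes, and can be undone. In Case 2, the group $P$ is invariant under permutations, so averaging $\lambda$ over permutations gives equal weights. This proves (iii).

Assume (iii). For $T=\mathbb R$, use the sum. For $T=\{0\}$, use leximin. For $T=\mathbb Z$, replace each $a$ by a leximin-best vector of the form $a+k$, with $k\in\mathbb Z^S$ and $\sum_sk_s=0$, and compare these vectors by leximin. A best vector exists, because only finitely many such $k$ satisfy $\min_s(a_s+k_s)\ge\min_sa_s$.

This last rule inherits anonymity and the strong Pareto property from leximin. It is unchanged by balanced integer transfers. It is also unchanged by a common $h\in\mathcal H_{\mathbb Z}$, which commutes with those transfers and preserves the leximin order. This proves (ii). ∎

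### E.4 Proof of Proposition 1

Suppose $D\ne\mathcal S$, and take $W:\mathbb R^D\to\mathbb R$ from Lemma 1. The restriction of the basis to $D$ contains every common $h\in\mathcal H_{\mathbb Z}$. Since $W(t\mathbf 1)=t$, this transformation acts on welfare by $h$ itself.

The restriction also contains the map adding one to coordinate $s$ alone, for each $s\in D$, because an individual outside $D$ can balance the transfer. Let $z_s$ be its action on welfare. Then $z_s$ commutes with all of $\mathcal H_{\mathbb Z}$. Commuting with every translation makes $z_s$ a translation, by some $n_s\ge0$. Commuting with an element whose fixed-point set is $\mathbb Z$ makes $n_s$ an integer.

Adding one to all coordinates adds one to welfare, so $\sum_{s\in D}n_s=1$. If $n_s=0$, then $W$ is periodic and nondecreasing in coordinate $s$, and $s$ does not matter. Hence every $n_s\ge1$, so $|D|=1$ and the rule has a dictator. ∎
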